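\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bk}{\backslash}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}
\newcommand{\opc}{\mathsf{c}}
\newcommand{\opd}{\mathsf{d}}

\begin{document}
\title[A K\"ahler metric on the universal Teichm\"uller space]
{A K\"ahler metric on the universal Teichm\"uller space inducing all
finite dimensional Weil-Petersson metrics}
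\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real analytic K\"ahler metric on Bers' Banach manifold $T(1)$
whose restriction to the Teichm\"uller space of every cofinite Fuchsian group
is the Weil-Petersson metric divided by the area of the surface. The metric is
dominated by the Teichm\"uller metric. It cannot be made homogeneous, because
$T(1)$ has no nonzero homogeneous covariant tensors of positive degree. On the
universal Teichm\"uller curve, we prove that the cohomology of the homogeneous
forms that are bounded in a H\"older norm is the polynomial ring generated by
the symplectic form of the Velling-Kirillov metric.
\end{abstract}
\maketitle

\section{Introduction}
The universal Teichm\"uller space $T(1)$ is a bounded domain in the Banach space
\[
A_\infty(\Delta)=\Bigl\{\phi \text{ holomorphic on }\Delta:\
\|\phi\|_\infty=\sup_{z\in\Delta}(1-|z|^2)^2|\phi(z)|<\infty\Bigr\},
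\]
where $\Delta$ is the unit disc. For each cofinite Fuchsian group $\Ga$, the
Teichm\"uller space $T(\Ga)$ is a finite dimensional complex submanifold of $T(1)$
through the origin, and it carries the Weil-Petersson metric. It is natural to
ask whether one K\"ahler metric on $T(1)$ induces all these metrics.

The question goes back to Nag and Verjovsky \cite{NV}, who found that the
Weil-Petersson integral on $T(1)$ converges only for $H^{3/2}$ vector fields, and
diverges along $T(\Ga)$. Velling proposed to average a Hermitian form over large
discs. Teo \cite{Teo} showed that Velling's form gives a homogeneous K\"ahler
metric on the universal Teichm\"uller curve $\mathcal{T}(1)$. She recovered the
Weil-Petersson metric of $T(\Ga)$ from it by vertical integration, an operation
that depends on $\Ga$. Takhtajan and Teo \cite{TT} called the definition of the
Weil-Petersson metric on the whole of $T(1)$ the major open problem. They
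obtained a homogeneous K\"ahler metric by giving $T(1)$ a new Hilbert manifold
structure, with uncountably many components. The spaces $T(\Ga)$ are transversal
to these components, so their metrics are not induced by it.

We answer the question in Bers' Banach structure. Our main result,
Theorem \ref{main}, gives a real analytic, strictly plurisubharmonic function on
$T(1)$ whose complex Hessian $\|\cdot\|^2$ satisfies
\[
\|Q\|^2=\frac{\|Q\|_{WP}^2}{\Area(\Ga\bk\Delta)}
\]
for every cofinite $\Ga$ and every vector $Q$ tangent to $T(\Ga)$, at any point
of $T(\Ga)$. Division by the area is needed for consistency, since
$T(\Ga)\subset T(\Ga')$ when $\Ga'$ has finite index in $\Ga$.

The principal part of the potential is Velling's average of the Berezin symbol
of $-\log(1-ZZ^*)$, where $Z$ is the Grunsky operator. The model for this is the
Fredholm determinant of $1-ZZ^*$, which gives the potential on the identity
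component of the Hilbert manifold \cite{TT}. The average is not a trace on the
algebra of all bounded operators, so we prove plurisubharmonicity as an operator
inequality. We then remove the null directions without changing the metric on
any $T(\Ga)$. This step uses Ratner's theorem for several groups at once.

The construction involves a Banach limit and the Hahn-Banach theorem, and the
metric is not canonical. Two obstructions explain this. The metric cannot be
continuous under bounded pointwise convergence of tangent vectors
(Remark \ref{limit}), and it cannot be homogeneous (Theorem \ref{none}). We do
not study its curvature.

Our second result concerns $\mathcal{T}(1)$, where homogeneous forms do exist.
By \cite{Teo}, the Velling-Kirillov metric is its only homogeneous K\"ahler metric
up to a factor. Let $\kappa$ be the symplectic form. In Theorem \ref{curve} we
prove that a closed homogeneous form of any degree, bounded in a H\"older norm,
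is a constant multiple of a power of $\kappa$ plus the differential of a form of
the same kind. Thus vertical integration of such forms yields only the
Mumford classes. The reason is that the Gelfand-Fuks cohomology of the circle
\cite{GF} vanishes below Lipschitz regularity (Theorem \ref{acyclic}). The
closest results that we know are Tsuboi's theorem \cite{Ts} on $C^1$ foliations,
which concerns discrete groups, and Kawazumi's description \cite{Ka} of the
Mumford classes by complex analytic Gelfand-Fuks cohomology.

Section 2 contains the facts that we need about the Grunsky operator and
Velling's average. The metric is constructed in Section 3. Homogeneous forms are
treated in Section 4.

\section{Grunsky Operator and Velling's Average}
\subsection{Teichm\"uller theory}
We use the conventions of \cite{Teo}. Let $G=\PSU(1,1)$, and let $\Delta^*$ be
the exterior of $\Delta$. A Beltrami differential $\mu$ on $\Delta^*$ with
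$\|\mu\|_\infty<1$ determines two normalized quasiconformal maps. The map
$w_\mu$ is symmetric with respect to $S^1$, and $w^\mu$ is conformal on
$\Delta$. We identify $[\mu]\in T(1)$ with the Schwarzian derivative $\phi$ of
$f=w^\mu|_\Delta$. Then $\|\phi\|_\infty\le6$. The right translation $R_\mu$,
given by $w_\nu\mapsto w_\nu\circ w_\mu$, is a biholomorphic map of $T(1)$. The
Teichm\"uller norm $\|Q\|_T$ of a tangent vector $Q\in A_\infty(\Delta)$ at
$[\mu]$ is the infimum of $\|\nu\|_\infty$ over all $\nu$ with
$Q=\frac{d}{d\lambda}R_\mu[\lambda\nu]\big|_{\lambda=0}$. Cauchy's estimate gives
\begin{equation}\label{six}
\|Q\|_\infty\le 6\|Q\|_T .
\end{equation}
A Hermitian metric on $T(1)$ means a family of bounded, positive definite
Hermitian forms on $A_\infty(\Delta)$. Such a form never defines the topology,
since $A_\infty(\Delta)$ is not isomorphic to a Hilbert space.

For $\g\in G$ put $\g^*Q=Q\circ\g\,(\g')^2$. Let $\Ga\subset G$ be a cofinite
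Fuchsian group. The space $T(\Ga)$ is open in the space $A_\infty(\Delta,\Ga)$ of
$\Ga$--invariant elements of $A_\infty(\Delta)$. At the origin,
\[
\|Q\|_{WP}^2=\frac14\iint_{\Ga\bk\Delta}|Q(z)|^2(1-|z|^2)^2\,d^2z,
\qquad d^2z=dxdy.
\]
If $\mu$ is $\Ga$--invariant, then $\Ga_\mu=w_\mu\Ga w_\mu^{-1}$ is a Fuchsian
group of the same coarea, and $R_\mu:T(\Ga_\mu)\to T(\Ga)$ is a Weil-Petersson
isometry.

Let $\sigma_w(z)=(z+w)/(1+\bar wz)$, and define $a_n^w=a_n^w(Q)$ by
\[
(\sigma_w^*Q)(z)=\sum_{n=2}^\infty(n^3-n)\,a_n^w\,z^{n-2}.
\]
In particular, $a_2^w=\frac16(1-|w|^2)^2Q(w)$. Let $dA_H=4(1-|w|^2)^{-2}d^2w$.
It is proved in \cite[Section 4.2]{Teo} that
\begin{equation}\label{teo}
\iint_{\Ga\bk\Delta}|a_n^w|^2\,dA_H=\frac{8}{3(n^3-n)}\|Q\|_{WP}^2,
\qquad Q\in A_\infty(\Delta,\Ga).
\end{equation}

\subsection{Grunsky operator}
Let $H$ and $\bar H$ be the spaces of holomorphic and of antiholomorphic
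functions in $L^2(\Delta,d^2z)$. The group $G$ acts unitarily on $H$ by
$U_\g h=h\circ\g\,\g'$, and on $\bar H$ by the conjugate operators $\bar U_\g$.
The normalized reproducing kernels of $H$ are
\[
k_w(z)=\frac{1-|w|^2}{\sqrt\pi\,(1-z\bar w)^2}.
\]
The Grunsky operator $Z=Z_\phi:\bar H\to H$ is the integral operator with kernel
\[
Z(z,w)=\frac1\pi\left(\frac1{(z-w)^2}-\frac{f'(z)f'(w)}{(f(z)-f(w))^2}\right).
\]
This kernel does not change when $f$ is post-composed with a linear fractional
transformation, and $Z(w,w)=-\phi(w)/6\pi$. Since $f$ has a quasiconformal
extension, $\|Z\|<1$; see \cite[Section 9.4]{Po}. In the orthonormal bases
$e_j=\sqrt{j/\pi}\,z^{j-1}$ and $\bar e_j$, the matrix entries of $Z$ are
polynomials in the Taylor coefficients of $\phi$. Hence the bounded map
$\phi\mapsto Z_\phi$ is holomorphic in the operator norm. We write $\dot Z_Q$
for its derivative along a tangent vector $Q$. The formula for the kernel gives
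\begin{equation}\label{equiv}
Z_{\g^*\phi}=U_\g Z_\phi\bar U_\g^{-1},\qquad \g\in G.
\end{equation}

\begin{lemma}\label{symbol}
For a tangent vector $Q$ at any point, $\|\dot Z_Q^*k_w\|\ge|a_2^w(Q)|$.
For a tangent vector at the origin,
\[
\|\dot Z_Q\|\le\|Q\|_T,\qquad
\|\dot Z_Q^*k_w\|^2=\sum_{n=2}^\infty(n-1)|a_n^w(Q)|^2 .
\]
\end{lemma}
\begin{proof}
The reproducing property gives
\[
\langle\dot Z_Q\bar k_w,k_w\rangle=\pi(1-|w|^2)^2\dot Z_Q(w,w)=-a_2^w,
\]
which proves the first assertion. The norm estimate is the Schwarz lemma for
$\lambda\mapsto Z_{[\lambda\nu]}$. At the origin, the variation of $f$ is
$u=\sum_{n\ge2}a_n^0z^{n+1}$, so that
\[
\dot Z_Q(z,w)=-\frac1\pi\,\pa_z\pa_w\frac{u(z)-u(w)}{z-w}
=-\sum_{j,k\ge1}\sqrt{jk}\,a^0_{j+k}\,e_j(z)e_k(w).
\]
Since $k_0=e_1$, the last formula of the lemma holds for $w=0$. The general case
follows from \eqref{equiv}, because $U_{\sigma_w}k_w=k_0$.
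\end{proof}

The next lemma is the equivariance of the period mapping of Kirillov-Yuriev and
Nag-Sullivan (see \cite{NS,TT}), in the form that we need.

\begin{lemma}\label{base}
Let $Z=Z_{[\mu]}$. There are invertible operators $\opa$ on $H$ and $\opd$ on
$\bar H$ such that
\[
1-ZZ^*=(\opa\opa^*)^{-1},\qquad 1-Z^*Z=(\opd\opd^*)^{-1},\qquad
\dot Z_Q=(\opa^*)^{-1}\dot Z_P\,\opd^{-1},
\]
whenever $R_\mu$ takes the vector $P$ at the origin to the vector $Q$ at
$[\mu]$. If $\mu$ is $\Ga$--invariant and $\g_\mu=w_\mu\g w_\mu^{-1}$, then
$\opa U_{\g_\mu}=U_\g\opa$ for all $\g\in\Ga$.
\end{lemma}
\begin{proof}
Identify a function $F\in H^{1/2}(S^1)$, modulo constants, with the pair
$(F_z,F_{\bar z})\in H\oplus\bar H$ given by its harmonic extension to $\Delta$.
By \cite{NS}, the operator $C_\mu F=F\circ w_\mu$ is bounded and invertible, and
it preserves the form $\|F_z\|^2-\|F_{\bar z}\|^2$.

We claim that $C_\mu\bar H$ is the graph of $Z$. After a linear fractional
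transformation, we may assume that $f(\Delta)$ is bounded. On $S^1$ we have
$f=g\circ w_\mu$, where $g$ is conformal on $\Delta^*$. For $w\in\Delta$, the
function $f'(w)/(g-f(w))$ is bounded and univalent on $\Delta^*$, so its boundary
values belong to $\bar H$. Its image under $C_\mu$ is
\[
\frac{f'(w)}{f(z)-f(w)}
=\left(\frac{f'(w)}{f(z)-f(w)}-\frac1{z-w}\right)+\frac{\bar z}{1-w\bar z},
\qquad z\in S^1 .
\]
This is the pair $(Zh,h)$ with $h=(1-w\bar z)^{-2}$. Such $h$ span a dense
subspace of $\bar H$, so $C_\mu\bar H$ contains the graph. The form is negative
definite on $C_\mu\bar H$, so $C_\mu\bar H\cap H=0$. This proves the claim.

Write $C_\mu=\left(\begin{smallmatrix}\opa&\opb\\ \opc&\opd\end{smallmatrix}\right)$.
Both $C_\mu$ and its adjoint preserve the form, and therefore
\begin{gather*}
\opa^*\opa-\opc^*\opc=1,\qquad \opd^*\opd-\opb^*\opb=1,\qquad
\opa^*\opb=\opc^*\opd,\\
\opa\opa^*-\opb\opb^*=1,\qquad \opd\opd^*-\opc\opc^*=1.
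\end{gather*}
Thus $\opa$ and $\opd$ are invertible, and
$Z=\opb\opd^{-1}=(\opa^*)^{-1}\opc^*$. The first two identities follow. By the
claim,
\[
Z_{R_\mu\phi}=(\opa Z_\phi+\opb)(\opc Z_\phi+\opd)^{-1}.
\]
Differentiating at $\phi=0$ and using $\opa-Z\opc=(\opa^*)^{-1}$, we get the
third identity. The last assertion follows from
$\g_\mu\circ w_\mu=w_\mu\circ\g$.
\end{proof}

\subsection{Velling's average}
Let $B_n$ be the disc of hyperbolic radius $n$ about $0$. Fix a Banach limit
$\LIM$, that is, a positive, shift invariant linear extension of the limit to all
bounded sequences. For $F\in L^\infty(\Delta)$ put
\[
M(F)=\LIM_{n\to\infty}\frac1{\Area(B_n)}\iint_{B_n}F\,dA_H .
\]

We need the following equidistribution theorem. Let $\Ga_1,\dots,\Ga_k$ be
cofinite Fuchsian groups. Let $G$ act diagonally from the right on
$Y=\prod_i\Ga_i\bk G$, and let $y_0\in Y$ be the identity coset.

\begin{theorem}[Ratner \cite{Rat}, Shah \cite{Sh}]\label{ratner}
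There is a $G$--invariant probability measure $m$ on $Y$, with support
$\overline{y_0G}$, such that
\[
\lim_{r\to1^-}\int_{S^1}F(y_0\,\rho\,\sigma_r)\,d\rho=\int_YF\,dm
\]
for every bounded continuous $F$. Here $d\rho$ is the normalized Haar measure on
the group of rotations.
\end{theorem}

Indeed, Ratner's theorem says that the orbit closure is a homogeneous space of
finite volume, and Shah's theorem on translates of orbits of symmetric subgroups
\cite[Section 1]{Sh} applies to that space. For $k=1$ we obtain
\begin{equation}\label{mean}
M(F)=\frac1{\Area(\Ga\bk\Delta)}\iint_{\Ga\bk\Delta}F\,dA_H
\end{equation}
for every bounded continuous $\Ga$--automorphic function $F$ on $\Delta$.

For a bounded operator $X$ on $H$, define
\[
\tau(X)=M\bigl(w\mapsto\langle Xk_w,k_w\rangle\bigr).
\]
This is a positive linear functional with $\tau(1)=1$, and no group enters its
definition. On the operators that commute with $\Ga$, it is a multiple of the von
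Neumann trace (cf.\ \cite{At,Rad}). We use this fact in the following form.

\begin{lemma}\label{trace}
Let $\Ga$ be cofinite and let $\mu$ be $\Ga$--invariant. Let $S_1,S_2$ be bounded
operators on $H$ with $S_iU_{\g_\mu}=U_\g S_i$ for all $\g\in\Ga$. Then
$\tau(S_1S_2^*)=\tau(S_2^*S_1)$.
\end{lemma}
\begin{proof}
By polarization, assume that $S_1=S_2=S$. Let $S(z,w)$ be its integral kernel, and
let $\mathcal F,\mathcal F_\mu$ be fundamental domains of $\Ga,\Ga_\mu$. The
operator $SS^*$ commutes with $\Ga$, and $S^*S$ commutes with $\Ga_\mu$. By
\eqref{mean}, the numbers $\tau(SS^*)$ and $\tau(S^*S)$ are
$4\pi/\Area(\Ga\bk\Delta)$ times the masses of $\mathcal F\times\Delta$ and of
$\Delta\times\mathcal F_\mu$ for the measure $|S(z,w)|^2d^2z\,d^2w$. This measure
is invariant under the maps $(\g,\g_\mu)$, and both sets are fundamental domains
for that action.
\end{proof}

\section{The K\"ahler Metric}
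\subsection{Universal Teichm\"uller space}
Define
\begin{equation}\label{potential}
\Phi(\phi)=-\frac34\,\tau\bigl(\log(1-Z_\phi Z_\phi^*)\bigr),\qquad \phi\in T(1).
\end{equation}
The function $\tau(\log(1-Z_\phi Z_\psi^*))$ is holomorphic in $\phi$ and
antiholomorphic in $\psi$, so $\Phi$ is real analytic. For a tangent vector $Q$ at
$\phi$, put
\[
L(Q)=\pa_\lambda\pa_{\bar\lambda}\Phi(\phi+\lambda Q)\big|_{\lambda=0}.
\]
We also introduce the linear subspace
\[
N=\bigl\{Q\in A_\infty(\Delta): M(|a_2^w(Q)|^2)=0\bigr\},
\]
which does not depend on $\phi$.

\begin{theorem}\label{psh}
At every point of $T(1)$, we have $0\le L(Q)\le\frac32\|Q\|_T^2$. If $L(Q)=0$,
then $Q\in N$.
\end{theorem}
\begin{proof}
Put $X=ZZ^*$ and $\dot Z=\dot Z_Q$. For $0\le t\le1$ let
\[
V_t=(1-tX)^{-1},\qquad W_t=(1-tZ^*Z)^{-1}=1+tZ^*V_tZ.
\]
We have $\pa X=\dot ZZ^*$, $\bar\pa X=Z\dot Z^*$ and
$\pa\bar\pa X=\dot Z\dot Z^*$. Moreover,
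\[
\pa\bar\pa V_t=tV_t\bigl(\pa\bar\pa X+t\,\pa X\,V_t\,\bar\pa X
+t\,\bar\pa X\,V_t\,\pa X\bigr)V_t .
\]
Since $-\log(1-X)=\int_0^1(V_t-1)\,dt/t$, it follows that
\begin{equation}\label{hessian}
L(Q)=\frac34\int_0^1\tau\Bigl(V_t\bigl(\dot ZW_t\dot Z^*
+t\,Z\dot Z^*V_t\dot ZZ^*\bigr)V_t\Bigr)\,dt .
\end{equation}
The operator inside $\tau$ is positive, so $L(Q)\ge0$. If $L(Q)=0$, the
continuous integrand vanishes at $t=0$. Thus $\tau(\dot Z\dot Z^*)=0$, and $Q\in N$
by Lemma \ref{symbol}.

For the upper bound, let $\|Q\|_T=1$. The vector $P$ of Lemma \ref{base} then has
$\|\dot Z_P\|\le1$. Therefore
\begin{align*}
\dot ZW_t\dot Z^*&\le\dot ZW_1\dot Z^*
=(\opa^*)^{-1}\dot Z_P\dot Z_P^*\opa^{-1}\le1-X,\\
\dot Z^*V_t\dot Z&\le\dot Z^*V_1\dot Z
=(\opd^*)^{-1}\dot Z_P^*\dot Z_P\opd^{-1}\le1-Z^*Z .
\end{align*}
As $Z(1-Z^*Z)Z^*=X(1-X)\le1-X$, the operator in \eqref{hessian} is at most
$2(1-X)V_t^2$. Finally, $\int_0^1(1-X)V_t^2\,dt=1$.
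\end{proof}

\subsection{Finite dimensional Teichm\"uller spaces}
\begin{theorem}\label{restriction}
Let $\Ga$ be cofinite, and let $Q$ be tangent to $T(\Ga)$ at a point $[\mu]$. Then
$L(Q)=\|Q\|_{WP}^2/\Area(\Ga\bk\Delta)$.
\end{theorem}
\begin{proof}
Along $T(\Ga)$, the operator $X$ and its derivatives commute with $\Ga$, by
\eqref{equiv}. Lemma \ref{trace}, applied with the zero Beltrami differential,
shows that $\tau$ is a trace on such operators. We can therefore differentiate the
series $\Phi=\frac34\sum_k\tau(X^k)/k$ to get
$\bar\pa\Phi=\frac34\tau(V_1Z\dot Z^*)$. One more differentiation gives
\[
L(Q)=\tfrac34\,\tau\bigl(V_1\dot ZZ^*V_1Z\dot Z^*+V_1\dot Z\dot Z^*\bigr)
=\tfrac34\,\tau\bigl(V_1\dot ZW_1\dot Z^*\bigr).
\]
Choose $\mu$ to be $\Ga$--invariant, and let $P\in A_\infty(\Delta,\Ga_\mu)$
correspond to $Q$ under $R_\mu$. We use Lemma \ref{base}, and then Lemma
\ref{trace} with $S_1=\opa\dot Z_P\dot Z_P^*$ and $S_2=(\opa^*)^{-1}$. This gives
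\[
L(Q)=\tfrac34\,\tau\bigl(\opa\dot Z_P\dot Z_P^*\opa^{-1}\bigr)
=\tfrac34\,\tau\bigl(\dot Z_P\dot Z_P^*\bigr).
\]
By Lemma \ref{symbol}, \eqref{mean} and \eqref{teo},
\[
\Area(\Ga_\mu\bk\Delta)\,L(Q)
=\frac34\sum_{n=2}^\infty\frac{8(n-1)}{3(n^3-n)}\,\|P\|_{WP}^2
=\sum_{n=2}^\infty\frac{2\,\|P\|_{WP}^2}{n(n+1)}=\|P\|_{WP}^2 .
\]
The two groups have the same coarea, and $\|P\|_{WP}=\|Q\|_{WP}$.
\end{proof}

\subsection{Null directions}
Let $E\subset A_\infty(\Delta)$ be the linear span of the spaces
$A_\infty(\Delta,\Ga)$, taken over all cofinite $\Ga$. We look for a bounded
Hermitian form that vanishes on $E$ and is positive on $N$. Let $c_n$ be the norm
of the functional $a_n^0$ on $A_\infty(\Delta)$. Since $G$ acts by isometries,
$|a_n^w(Q)|\le c_n\|Q\|_\infty$ for all $w$.

\begin{lemma}\label{separate}
If $P\in E$ and $Q\in N$, then $|a_n^0(Q)|\le2c_n\|P+Q\|_\infty$ for all $n\ge2$.
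\end{lemma}
\begin{proof}
Let $B(w)$ be the disc of hyperbolic radius $1$ about $w$. Cauchy's formula at
$w=0$ and M\"obius invariance give
\[
|a_n^w(Q)|^2\le C_n\iint_{B(w)}|a_2^z(Q)|^2\,dA_H(z).
\]
Hence the average of $|a_n^w(Q)|^2$ over $B_j$ is at most a constant, independent
of $j$, times the average of $|a_2^w(Q)|^2$ over $B_{j+1}$. By shift invariance,
$M(|a_n^w(Q)|^2)=0$. The function is bounded, so $M(|a_n^w(Q)|^p)=0$ for all
$p\ge2$. Minkowski's inequality for $M$ now gives
\begin{equation}\label{mink}
M\bigl(|a_n^w(P)|^p\bigr)^{1/p}\le c_n\|P+Q\|_\infty .
\end{equation}

Write $P=P_1+\dots+P_k$ with $P_i\in A_\infty(\Delta,\Ga_i)$. The function
\[
F(\Ga_1g_1,\dots,\Ga_kg_k)=\Bigl|\sum_i a_n^0(g_i^*P_i)\Bigr|
\]
is bounded and continuous on $Y$, and $F(y_0g)=|a_n^{g(0)}(P)|$. By Theorem
\ref{ratner}, the left side of \eqref{mink} is the norm of $F$ in $L^p(m)$. Let
$p\to\infty$. Since $y_0$ lies in the support of $m$, we get
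\[
|a_n^0(P)|=F(y_0)\le c_n\|P+Q\|_\infty .
\]
The lemma follows by the triangle inequality.
\end{proof}

By the lemma, $P+Q\mapsto a_n^0(Q)$ is a well defined bounded linear functional on
$E+N$. Extend it to a bounded complex linear functional $\ell_n$ on
$A_\infty(\Delta)$. Choose $\epsilon_n>0$ with
$\sum_n\epsilon_n\|\ell_n\|^2\le1/72$, and put
\[
\Psi(\phi)=\sum_{n=2}^\infty\epsilon_n|\ell_n(\phi)|^2 .
\]

\begin{theorem}\label{main}
The function $\Phi+\Psi$ is the potential of a real analytic K\"ahler metric
$\|\cdot\|$ on the Banach manifold $T(1)$, and $\|Q\|^2\le2\|Q\|_T^2$ for all
tangent vectors. For every cofinite Fuchsian group $\Ga$, the restriction of this
metric to $T(\Ga)$ is
\[
\|Q\|^2=\frac{\|Q\|_{WP}^2}{\Area(\Ga\bk\Delta)} .
\]
\end{theorem}
\begin{proof}
The complex Hessian of $\Phi+\Psi$ is $\|Q\|^2=L(Q)+\Psi(Q)$, and both terms are
nonnegative. If the sum vanishes, then $Q\in N$ by Theorem \ref{psh}. Hence
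$a_n^0(Q)=\ell_n(Q)=0$ for all $n$, and $Q=0$. By \eqref{six},
$\Psi(Q)\le\frac12\|Q\|_T^2$, which gives the upper bound. Since $\Psi$ vanishes on
$E$, the last assertion is Theorem \ref{restriction}.
\end{proof}

In particular, the Weil-Petersson metric of the universal commensurability
Teichm\"uller space of Biswas, Nag and Sullivan \cite{BNS} is induced, up to its
normalization, from $T(1)$. The same metric serves for every choice of the base
surface.

\begin{remark}\label{limit}
No Hermitian metric with these restrictions is continuous at the origin under
bounded pointwise convergence of tangent vectors. To see this, take a cocompact
group $\Ga$ and a decreasing sequence of finite index subgroups $\Ga_k$ with trivial
intersection. The Poincar\'e series $Q_k=\sum_{\g\in\Ga_k}(\g')^2$ are bounded in
$A_\infty(\Delta)$, because $\sum_{\g\in\Ga}(1-|\g z|^2)^2$ is bounded. They
converge pointwise to $1$. Since $\iint_{\Ga_k\bk\Delta}|Q_k|\,d^2z\le\pi$, their
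Weil-Petersson norms are bounded. The areas tend to infinity, so $\|Q_k\|\to0$.
\end{remark}

\section{Homogeneous Forms}
A tensor is called homogeneous if it is invariant under the right action of the
group of all quasisymmetric homeomorphisms of $S^1$. Both parts of this section
use the following standard consequence of averaging over signs.

\begin{lemma}\label{signs}
Let $\al$ be a bounded real $m$--linear form on a normed space, and let
$1\le k\le m$. Suppose that $\|\sum_l\pm v_i^l\|\le A_i$ for $i\le k$ and for all
choices of signs, where $l$ runs over a finite set. Then
\[
\sum_l|\al(v_1^l,\dots,v_k^l,u_{k+1},\dots,u_m)|
\le\|\al\|\prod_{i\le k}A_i\prod_{i>k}\|u_i\| .
\]
\end{lemma}
\begin{proof}
After changing the signs of the vectors $v_k^l$, we may omit the absolute values.
Take independent random signs $s_{il}$ for $i<k$, and put
$s_{kl}=\prod_{i<k}s_{il}$. The sum is the expectation of
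$\al(\sum_ls_{1l}v_1^l,\dots,\sum_ls_{kl}v_k^l,u_{k+1},\dots,u_m)$.
\end{proof}

\subsection{Universal Teichm\"uller space}
\begin{theorem}\label{none}
For $m\ge1$, every bounded $G$--invariant real $m$--linear form on the tangent space
of $T(1)$ at the origin is zero. In particular, $T(1)$ has no homogeneous Hermitian
metric, and no nonzero homogeneous differential form of positive degree.
\end{theorem}
\begin{proof}
Pull the form back to a $G$--invariant form $\al$ on $L^\infty(\Delta^*)$. Divide
$\Delta^*$ into $m+1$ equal sectors. It suffices to show that
$\al(\nu_1,\dots,\nu_m)=0$ when each $\nu_i$ is supported in one sector. The union
$V$ of these sectors omits a sector. Choose a hyperbolic $\g\in G$ whose fixed
points lie in the interior of the boundary arc of the omitted sector. After
replacing $\g$ by a power, the sets $\g^lV$, $l\in\Z$, are disjoint. Apply Lemma
\ref{signs} to the translates of the $\nu_i$ by $\g,\dots,\g^n$. We get
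\[
n\,|\al(\nu_1,\dots,\nu_m)|\le\|\al\|\prod_i\|\nu_i\|_\infty
\]
for every $n$. The second assertion follows because $G$ fixes the origin.
\end{proof}

\subsection{Universal Teichm\"uller curve}
The curve $\mathcal T(1)$ is the space of quasisymmetric homeomorphisms of $S^1$,
modulo post-composition with rotations. Its tangent space at the origin consists of
the Zygmund vector fields modulo constants \cite{Teo}.

Let $\mathfrak g$ be the Lie algebra of smooth real functions on $\R/2\pi\Z$, with
$[u,v]=uv'-u'v$. For $0<s<1$ put
\[
\|u\|_s=\sup|u|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^s}.
\]
Let $\mathcal C_s^m$ be the Banach space of alternating $m$--linear forms on
$\mathfrak g$ that are bounded in this norm. For any alternating form, let
\[
\delta\al(u_0,\dots,u_m)=\sum_{i<j}(-1)^{i+j}
\al([u_i,u_j],u_0,\dots,\hat u_i,\dots,\hat u_j,\dots,u_m),
\]
and let $\iota_u\al=\al(u,\dots)$. We call $\al$ \emph{basic} if it is rotation
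invariant and $\iota_1\al=0$. Zygmund vector fields lie in the
$\|\cdot\|_s$--closure of $\mathfrak g$. So a basic element of $\mathcal C_s^m$
defines a homogeneous form on $\mathcal T(1)$, and $\delta$ is the exterior
derivative of its restriction to $S^1\bk\Diff_+(S^1)$.

Let $\vartheta(u)$ be the mean value of $u$. Up to a constant factor, the symplectic
form of the Velling-Kirillov metric is
\[
\kappa=\delta\vartheta,\qquad\kappa(u,v)=-\frac1\pi\int_0^{2\pi}uv'\,d\theta .
\]
It is bounded on $H^{1/2}$, so it belongs to $\mathcal C_s^2$ for $s>\frac12$.

\begin{theorem}\label{acyclic}
Let $0<s<1$ and $m\ge1$. If $\al\in\mathcal C_s^m$ and $\delta\al=0$, then
$\al=\delta\beta$ for some $\beta\in\mathcal C_s^{m-1}$ with
$\|\beta\|\le C(m,s)\|\al\|$.
\end{theorem}

We shall deform the double covering of the circle until one sheet shrinks to a
point. After averaging over the position of that point, this becomes a homotopy
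between the identity and a strict contraction. The final summation is in the spirit
of Mather's infinite repetition argument \cite{Ma}.

Let $\chi$ be the smooth function that equals $0$ on $(-\infty,-1]$, equals $2\pi$
on $[1,\infty)$, and has $\chi'(x)=ce^{-1/(1-x^2)}$ on $(-1,1)$. For every
$0<\eta<1$,
\begin{equation}\label{chi}
\min(\chi,2\pi-\chi)\le\chi',\qquad|\chi''|\le C_\eta(\chi')^{1-\eta}.
\end{equation}
For $|\theta|\le\pi$ put
\[
b_\vep(\theta)=
\begin{cases}
\theta+\chi(\theta/\vep),&0<\vep\le1,\\
(2-\vep)\,b_1(\theta)+(\vep-1)\,2\theta,&1\le\vep\le2 .
\end{cases}
\]
These are smooth coverings of the circle of degree two. The pull-back of vector
fields, $P_\vep u=(u\circ b_\vep)/b_\vep'$, is an endomorphism of the Lie algebra
$\mathfrak g$. Differentiation gives
\begin{equation}\label{flow}
\pa_\vep P_\vep u=[\xi_\vep,P_\vep u],\qquad
\xi_\vep=\pa_\vep b_\vep/b_\vep' .
\end{equation}

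\begin{lemma}\label{bubble}
For $0<\vep<1$, we can write $P_\vep u=u-u(0)\psi_\vep+r_\vep(u)$. The functions
$\xi_\vep$, $\psi_\vep$ and $r_\vep(u)$ are supported in $[-\vep,\vep]$, and
\[
\|\xi_\vep\|_s+\|\psi_\vep\|_s\le C\vep^{-s-\eta},\qquad
\|r_\vep(u)\|_s\le C\vep^{-\eta}\|u\|_s ,
\]
where $C$ depends only on $s$ and $\eta$.
\end{lemma}
\begin{proof}
We omit the subscript $\vep$, and evaluate $\chi$ and its derivatives at
$x=\theta/\vep$. Put
\[
\psi=1-\frac1{b'}=\frac{\chi'}{\vep+\chi'},\qquad
r(u)=(u\circ b-u)(1-\psi)-(u-u(0))\psi .
\]
Then $\xi=-x\psi$, and the decomposition and the assertion on supports hold. By
\eqref{chi},
\[
\Bigl|\frac{d\psi}{d\theta}\Bigr|=\frac{|\chi''|}{(\vep+\chi')^2}
\le C(\vep+\chi')^{-1-\eta}.
\]
So $\psi$ and $\xi$ are bounded by $1$ and have Lipschitz constants at most
$C\vep^{-1-\eta}$. This gives the first estimate.

Clearly $\sup|r(u)|\le2\sup|u|$. On $[-\vep,\vep]$, \eqref{chi} gives
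\[
|u\circ b-u|+|u-u(0)|\le(\chi'+\vep)\sup|u'| .
\]
Since $b'(1-\psi)=1$, we obtain $\sup|r(u)'|\le C\vep^{-\eta}\sup|u'|$. Now let
$\|u\|_s\le1$ and $0<h\le\pi$. Convolution at scale $h$ gives $u=u_0+u_1$ with
$\sup|u_0|\le Ch^s$ and $\sup|u_1'|\le Ch^{s-1}$. Hence $r(u)$ oscillates by at most
$C\vep^{-\eta}h^s$ on intervals of length $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
Fix $\eta>0$ with $s+m\eta<1$. A superscript $\zeta$ will indicate that the
construction has been conjugated by the rotation through $\zeta$, so that it is
centered at $\zeta$. Let $\mathbb E$ denote the mean over $\zeta$. Define
\begin{align*}
D_\vep\al(u_1,\dots,u_m)&=\mathbb E\,\al(P_\vep^\zeta u_1,\dots,P_\vep^\zeta u_m),\\
K_\vep\al(u_2,\dots,u_m)&=\mathbb E\,
\al(\xi_\vep^\zeta,P_\vep^\zeta u_2,\dots,P_\vep^\zeta u_m).
\end{align*}
The operators $D_\vep$ commute with $\delta$. When $\delta\al=0$, Cartan's formula
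and \eqref{flow} give
\begin{equation}\label{cartan}
\pa_\vep D_\vep\al=-\delta K_\vep\al .
\end{equation}

Let $\vep<1$ and $k\ge1$. Suppose that $v_1^\zeta,\dots,v_k^\zeta$ are supported in
$[\zeta-\vep,\zeta+\vep]$, and that $\|v_i^\zeta\|_s\le A_i$. We claim that
\begin{equation}\label{gain}
\mathbb E\,|\al(v_1^\zeta,\dots,v_k^\zeta,u_{k+1},\dots,u_m)|
\le C\vep\,\|\al\|\prod_{i\le k}A_i\prod_{i>k}\|u_i\|_s .
\end{equation}
Indeed, let $n=\lfloor1/\vep\rfloor$ and $\zeta_l=\zeta+2\pi l/n$, $1\le l\le n$.
The functions $v_i^{\zeta_l}$ have disjoint supports for different $l$, so
$\|\sum_l\pm v_i^{\zeta_l}\|_s\le2A_i$. Apply Lemma \ref{signs}, divide by $n$, and
take the mean over $\zeta$.

Now substitute
$P_\vep^\zeta u_i=u_i-u_i(\zeta)\psi_\vep^\zeta+r_\vep^\zeta(u_i)$ and expand. Since
$\al$ is alternating, $\psi_\vep^\zeta$ occurs at most once in each nonzero term.
Every term of $D_\vep\al-\al$ and of $K_\vep\al$ has at least one argument supported
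near $\zeta$. Lemma \ref{bubble} and \eqref{gain} therefore give
\[
\|D_\vep\al-\al\|\le C\vep^{1-s-m\eta}\|\al\|,\qquad
\|K_\vep\al\|\le C\vep^{1-2s-m\eta}\|\al\| .
\]
The first exponent is positive, and the second is greater than $-1$. For
$1<\vep\le2$, the operators $K_\vep$ are uniformly bounded. Thus
$K=\int_0^2K_\vep\,d\vep$ is a bounded operator from $\mathcal C_s^m$ to
$\mathcal C_s^{m-1}$. We evaluate \eqref{cartan} on fixed smooth vector fields and
integrate, to get
\[
(1-D_2)\al=\delta K\al\qquad\text{whenever }\delta\al=0 .
\]

Finally, $P_2^\zeta u(\theta)=\frac12u(2\theta-\zeta)$, so
$\|D_2\|\le2^{m(s-1)}<1$. The series $\tilde\al=\sum_{k\ge0}D_2^k\al$ converges in
$\mathcal C_s^m$ to a closed form, and $\al=(1-D_2)\tilde\al=\delta K\tilde\al$.
\end{proof}

\begin{theorem}\label{curve}
Let $\frac12<s<1$, and let $\al\in\mathcal C_s^m$ be basic and closed. There is a
basic $\beta\in\mathcal C_s^{m-1}$ such that
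\[
\al=\delta\beta\quad\text{if $m$ is odd},\qquad
\al=c\,\kappa^{n}+\delta\beta\quad\text{if }m=2n .
\]
The constant $c$ is determined by $\al$.
\end{theorem}
\begin{proof}
We use induction on $m$, with forms of negative degree equal to zero. The case $m=0$
is trivial. For $m\ge1$, Theorem \ref{acyclic} and averaging over rotations give
$\al=\delta\lambda$ with $\lambda\in\mathcal C_s^{m-1}$ rotation invariant. The forms
$\lambda_1=\iota_1\lambda$ and $\lambda_0=\lambda-\vartheta\wedge\lambda_1$ are basic,
and $\delta\lambda_1=-\iota_1\al=0$. Hence
$\al=\delta\lambda_0+\kappa\wedge\lambda_1$, and the induction hypothesis applies to
$\lambda_1$.

Suppose that $\kappa^n=\delta\beta$, where $n\ge1$ and $\beta\in\mathcal C_s^{2n-1}$
is basic. Then $\vartheta\wedge\kappa^{n-1}-\beta$ is closed, so it equals
$\delta\lambda$ for a rotation invariant $\lambda\in\mathcal C_s^{2n-2}$. Applying
$\iota_1$ gives $\kappa^{n-1}=-\delta\iota_1\lambda$, and $\iota_1\lambda$ is basic.
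After $n$ steps we reach $1=0$. This proves that $c$ is unique.
\end{proof}

Let $\Ga$ uniformize a closed surface. A homogeneous form restricts to the Bers fiber
space over $T(\Ga)$, and descends to the Teichm\"uller curve. There $\kappa$ is a
multiple of the Chern form of the vertical tangent bundle \cite{TT}. So the vertical
integral of $\kappa^{n+1}$ is a multiple of Wolpert's representative \cite{Wo} of the
$n$th Mumford class.

\begin{corollary}
Let $\al$ be as in Theorem \ref{curve}, with $m\ge3$. Its vertical integral represents
a multiple of the $n$th Mumford class of the moduli space if $m=2n+2$, and zero if $m$
is odd. The multiple does not depend on the genus.
\end{corollary}
\begin{proof}
Let $\beta$ be as in Theorem \ref{curve}. We only need to check that on the Bers fiber
space our forms are continuous, and that $d\beta=\delta\beta$ in the sense of
currents. Locally this space is parametrized by
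$h_t=g_t\circ w_{\mu_t}|_{S^1}$, where $g_t\in G$ and $\mu_t$ are real analytic in
$t$. The forms are evaluated on the fields $u_i=\pa_{t_i}h_t\circ h_t^{-1}$.

Replace $\mu_t$ by zero on $1<|z|<r$. We obtain smooth families $h_t^r$ of
diffeomorphisms, on which $d\beta=\delta\beta$. As $r\to1$, the maps $h_t^r$ converge
uniformly to $h_t$. By the Ahlfors-Bers theorem \cite{AB}, they extend holomorphically
in $t$ to a fixed complex neighborhood, where they are bounded and still converge.
Hence the fields $u_i^r$ converge to $u_i$ uniformly, locally in $t$. They are
uniformly bounded in the Zygmund norm, so the convergence also holds in
$\|\cdot\|_s$. Since $\beta$ and $\delta\beta$ are bounded in this norm, we can pass
to the limit.
\end{proof}

\begin{remark}
Theorem \ref{acyclic} fails for forms that are continuous only in the $C^\infty$
topology, as the Gelfand-Fuks cocycle shows. We do not know whether Theorem
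\ref{curve} holds with the Zygmund norm in place of a H\"older norm.
\end{remark}

\begin{thebibliography}{BNS}
\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable
metrics}, Ann. of Math. \textbf{72} (1960), 385--404.
\bibitem[At]{At} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann
algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.
\bibitem[BNS]{BNS} I. Biswas, S. Nag and D. Sullivan, \emph{Determinant bundles, Quillen
metrics and Mumford isomorphisms over the universal commensurability Teichm\"uller
space}, Acta Math. \textbf{176} (1996), 145--169.
\bibitem[GF]{GF} I. M. Gelfand and D. B. Fuks, \emph{The cohomologies of the Lie algebra
of the vector fields in a circle}, Funct. Anal. Appl. \textbf{2} (1968), 342--343.
\bibitem[Ka]{Ka} N. Kawazumi, \emph{Moduli space and complex analytic Gel'fand Fuks
cohomology of Riemann surfaces}, RIMS K\^oky\^uroku \textbf{878} (1994).
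\bibitem[Ma]{Ma} J. N. Mather, \emph{The vanishing of the homology of certain groups of
homeomorphisms}, Topology \textbf{10} (1971), 297--298.
\bibitem[NS]{NS} S. Nag and D. Sullivan, \emph{Teichm\"uller theory and the universal
period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J.
Math. \textbf{32} (1995), 1--34.
\bibitem[NV]{NV} S. Nag and A. Verjovsky, \emph{$\Diff(S^1)$ and the Teichm\"uller
spaces}, Comm. Math. Phys. \textbf{130} (1990), 123--138.
\bibitem[Po]{Po} Ch. Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht,
G\"ottingen, 1975.
\bibitem[Rad]{Rad} F. R\u{a}dulescu, \emph{The $\Gamma$-equivariant form of the Berezin
quantization of the upper half plane}, Mem. Amer. Math. Soc. \textbf{133} (1998), no. 630.
\bibitem[Rat]{Rat} M. Ratner, \emph{Raghunathan's topological conjecture and distributions
of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.
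\bibitem[Sh]{Sh} N. A. Shah, \emph{Limit distributions of expanding translates of certain
orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{106} (1996),
105--125.
\bibitem[TT]{TT} L. A. Takhtajan and L.-P. Teo, \emph{Weil-Petersson metric on the
universal Teichm\"uller space}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 861;
Part I, arXiv:math/0312172.
\bibitem[Teo]{Teo} L.-P. Teo, \emph{The Velling-Kirillov metric on the universal
Teichm\"uller curve}, J. Anal. Math. \textbf{93} (2004), 271--307.
\bibitem[Ts]{Ts} T. Tsuboi, \emph{On the foliated products of class $C^1$}, Ann. of Math.
\textbf{130} (1989), 227--271.
\bibitem[Wo]{Wo} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli
space of curves}, Invent. Math. \textbf{85} (1986), 119--145.
\end{thebibliography}
\end{document}
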